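\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\ho}{\widehat{\omega}}

\title{Formality of Non-$k$-Equal Manifolds and a Conjecture of Miller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the manifold $M^{(k)}_d(n)$ of $n$ labeled points in $\R^d$, no $k$ of which coincide.
Miller showed that for $d=2$ its rational Massey products vanish when $n\le k(k-1)$, and conjectured that non-trivial ones exist for every larger $n$.
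We disprove this conjecture by showing that $M^{(k)}_d\big(k(k-1)+1\big)$ is rationally formal for all $d\ge2$ and $k\ge16$.
For odd $d\ge3$ we prove the same for every $k\ge3$.
\end{abstract}

\section{Introduction}
The \emph{non-$k$-equal manifold} of $n$ points in $\R^d$, denoted $M^{(k)}_d(n)$, is the space of configurations in which at most $k-1$ points may occupy the same position:
\[
M^{(k)}_d(n):=\big\{(x_1,\dots,x_n)\in(\R^d)^n \mid \text{no $k$ of the $x_i$ are equal}\big\}.
\]
For $k=2$ this is the ordered configuration space.
It is \emph{formal}, meaning that its rational cochain algebra is quasi-isomorphic to its cohomology; this is due to Arnol'd for $d=2$ \cite{Arn} and to Kontsevich in general \cite{Kon}.
Feichtner--Yuzvinsky proved formality for the complement of any complex subspace arrangement with geometric intersection lattice \cite{FY}.
For $k\ge3$ the lattice of the $k$-equal arrangement is in general not geometric.
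Bj\"orner--Welker computed the homology of $M^{(k)}_d(n)$ \cite{BW}, Yuzvinsky gave a rational model for $d=2$ \cite{Yuz}, and Dobrinskaya--Turchin described the cohomology ring for all $d\geq 2$ \cite{DT}.

Miller used Yuzvinsky's model to study Massey products, which obstruct formality \cite{Mil}.
He proved that $M^{(k)}_2(n)$ has no non-trivial rational Massey products of order less than $k$, and none at all if $n\le k(k-1)$.
For $k=3$ he showed that this bound is sharp by finding triple products for all $n>6$.
He then predicted that it is always sharp; see also \cite[Section 1]{GL}.

\begin{conj}[Miller]\label{miller}
For $k\ge3$ and $n>k(k-1)$, the space $M^{(k)}_2(n)$ has non-trivial rational Massey products.
\end{conj}

Gonz\'alez--Le\'on-Medina constructed triple products with $\mathbb Z/2$ coefficients for $k=3$, $n>6$, and all $d\ge2$, and suggested that Conjecture \ref{miller} might hold in every dimension \cite{GL}.
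They left the question of formality for $k>3$ open.
We show that the conjecture fails at its first value of $n$ as soon as $k$ is large.

\begin{thm}\label{even intro}
If $d\ge2$ is even and $k\ge16$, then $M^{(k)}_d\big(k(k-1)+1\big)$ is rationally formal.
In particular, Conjecture \ref{miller} is false for every $k\ge16$.
\end{thm}

In odd dimensions no lower bound on $k$ is needed.

\begin{thm}\label{odd intro}
If $d\ge3$ is odd and $k\ge3$, then $M^{(k)}_d\big(k(k-1)+1\big)$ is rationally formal.
\end{thm}

For $k=3$, Theorem \ref{odd intro} contradicts the case $n=7$, $d$ odd, of \cite[Theorem 1.1]{GL}, which asserts rational non-formality.
It does not conflict with the mod $2$ calculation on which that assertion rests, as our proof divides by $2$.
We do not decide the cases $d$ even and $4\le k\le15$, and we make no claim about larger $n$.

Our method has parallels in Wawrykow's work on disks in a strip \cite{Waw}.
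The homology of those spaces is built from wheels and from Alpert--Manin's \emph{filters} \cite{AM}, which arise from non-$k$-equal configurations on the line.
Wawrykow averages filters over all orderings, after which the relations preserve the number of barriers in a class, something that fails for the integral generators.
We use a similar count on cochains.
We give a model in which filters appear as marked blocks and the main part of the differential preserves their number.
Counting marks leaves a single obstruction to formality, and a cochain averaged over all orderings of $k$ points computes it.
We then cancel the obstruction with cochains that involve points other than the ones being multiplied.
For even $d$ the cancellation again comes from averaging: it works because two averages over seven filters, $\frac19$ and $\frac2{15}$, differ.

\subsection*{Outline}
In Section \ref{model sec} we construct the model $B_d$.
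In Section \ref{obs sec} we reduce formality to the vanishing of one class and compute that class in Proposition \ref{obstruction}.
In Section \ref{formal sec} we prove that it vanishes, first for odd $d$ and then for even $d$.

\section{$M^{(k)}_d(n)$ and $B_d$}\label{model sec}
In this section we define a commutative differential graded algebra (cdga) $B_d$, prove that it models $M:=M^{(k)}_d(n)$, and locate its cohomology.
It is a relative of the models of Yuzvinsky \cite{Yuz} and K\v r\'\i\v z \cite{Kri}.

Throughout, $d\ge2$, $k\ge3$, and $t:=k-1$.
We work over $\C$; as $M$ is simply connected and of finite type, formality descends to $\mathbb Q$ \cite[Section 6]{HS}.
An \emph{atom} is a $k$-element subset of $[n]=\{1,\dots,n\}$.
Let $\Pi$ be the lattice of partitions of $[n]$, with finer partitions smaller, and let $\rk\pi$ be $n$ minus the number of blocks of $\pi$.
We identify a subset with the partition in which it is the only non-singleton block.
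Partitions are \emph{independent} if the rank of their join is the sum of their ranks.

\begin{defn}
Let $\widehat B$ be the graded-commutative algebra generated by $\omega_{ij}=\omega_{ji}$, $\theta_{ij}=\theta_{ji}$, and $\phi_i$, of degrees $1$, $2$, and $-1$, subject to $\omega_{ii}=\theta_{ii}=0$, Arnol'd's relation $\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0$, and
\[
\theta_{ij}\omega_{il}=\theta_{ij}\omega_{jl},\qquad \theta_{ij}\theta_{il}=\theta_{ij}\theta_{jl},\qquad \theta_{ij}\phi_i=\theta_{ij}\phi_j.
\]
It has anticommuting differentials $\partial$ and $\partial'$, derivations given by $\partial\omega_{ij}=\theta_{ij}$ and $\partial'\phi_i=1$ and vanishing on the other generators.
\end{defn}

Multiplying by $\theta_{ij}$ identifies the labels $i$ and $j$, so
\[
\widehat B=\bigoplus_{\rho\in\Pi}\theta_\rho\cdot\OS(\rho)\otimes\textstyle\bigwedge(\phi_P: P\in\rho).
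\]
Here $\theta_\rho$ is the product of the $\theta_{ij}$ along any forest whose components are the blocks of $\rho$, and $\OS(\rho)$ is the algebra generated by $\omega$'s on the set of blocks.
A block $P$ of a monomial is \emph{marked} if $\phi_P$ occurs in it.
The $\omega$ and $\theta$ factors of a monomial form a graph, and the monomial is zero if this graph has a cycle.
Otherwise its components form a partition $\pi\ge\rho$, the \emph{support}, and we call $\rk\pi$ the \emph{rank}.
The differentials preserve supports, and products vanish unless the supports are independent.

\begin{defn}
Let $B\subset\widehat B$ be spanned by the monomials whose marked blocks all have at least $k$ points.
The \emph{excess} of such a monomial with $j$ marks is $\rk\rho-jt\ge0$.
Let $\widetilde A\subset B$ be spanned by the monomials without marks, and let $A$ be its quotient by those with a block of at least $k$ points.
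\end{defn}

The differential $\partial$ preserves the number of marks and raises the excess by one.
In particular, it kills an edge between two marked blocks.

\begin{defn}
Let $\Delta_\pi\subset(\R^{d-2})^n$ be the diagonal given by $\pi$, and let $\Lambda(\pi)$ be the cohomology of $(\R^{d-2})^n$ relative to the complement of $\Delta_\pi$, a line in degree $(d-2)\rk\pi$.
Set
\[
B_d:=\bigoplus_\pi B(\pi)\otimes\Lambda(\pi),
\]
where $B(\pi)$ is the part with support $\pi$, with the cup product on the second factor and differential $\partial+\partial'$.
Define $\widehat B_d$ and $A_d$ in the same way.
\end{defn}

A monomial of $B_d$ with rank $r$, $j$ marks, and excess $x$ has degree
\begin{equation}\label{degree}
(d-1)r+j(k-2)+x.
\end{equation}

\begin{exam}
For an atom $X$, choose a generator $\lambda_X$ of $\Lambda(X)$ and set $\eta_X:=\phi_X\theta_X\otimes\lambda_X$.
It has rank $t$, one mark, excess $0$, and degree $dt-1$.
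It plays the role of the dual of a filter on $k$ points.
Note that $\eta_X\eta_{X'}=0$ if $X$ and $X'$ meet.
\end{exam}

\begin{lem}\label{graphs}
For a graph $G$ on $[n]$, let $\OS(G)$ be the subalgebra generated by the $\omega_e$ with $e\in G$.
Then $\OS(G)\to\widetilde A_G:=\widetilde A/(\theta_e:e\in G)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We induct on $n$ and on the number of non-edges; for a complete graph the map is an isomorphism.
If $e\notin G$, the kernel of $\widetilde A_G\to\widetilde A_{G\cup e}$ is $\theta_e\widetilde A_G\cong\widetilde A_{G/e}$.
By induction the connecting map is the residue $\OS(G\cup e)\to\OS(G/e)$.
This map is onto with kernel $\OS(G)$ \cite[Theorem 3.65]{OT}.
\end{proof}

\begin{prop}\label{model}
The cdga $B_d$ is a model for $M$.
\end{prop}

\begin{proof}
On the summand of $\rho$, the differential $\partial'$ is exact if $\rho$ has a block of at least $k$ points.
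Thus $B_d\to A_d$ is a quasi-isomorphism, and we may work with $A_d$.

Let $\Omega$ denote complex polynomial forms on simplicial sets.
Let $O_\alpha\subset\C^n$ and $O'_\alpha\subset(\R^{d-2})^n$ be the open sets where two coordinates agree only if they lie in one block of $\alpha$.
For a down-set $\mathcal D\subset\Pi$, put $S(\mathcal D):=\bigcup_{\beta\in\mathcal D}\operatorname{Sing}O'_\beta$; this construction preserves unions and intersections.
For a down-set $Q\subset\Pi\times\Pi$, put $Q_\rho:=\{\beta:(\rho,\beta)\in Q\}$ and
\[
W(Q):=\bigcup_{(\alpha,\beta)\in Q}O_\alpha\times O'_\beta,\qquad
\mathcal M(Q):=\bigoplus_\rho\theta_\rho\OS(\rho)\otimes\Omega\big(S(Q_\rho)\big).
\]
The product and differential of $\mathcal M(Q)$ come from $\widetilde A$ and restriction of forms.
Both $\Omega(W(Q))$ and $\mathcal M(Q)$ satisfy Mayer--Vietoris in $Q$, so each is the homotopy limit of its values on the principal down-sets in $Q$.
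On the down-set generated by $(\alpha,\beta)$ we have $\mathcal M=\widetilde A_G\otimes\Omega(O'_\beta)$, where $G$ joins the points in different blocks of $\alpha$.
The map $\omega_{ij}\mapsto d\log(z_i-z_j)$ is a quasi-isomorphism from $\OS(G)$ to the de Rham complex of $O_\alpha$ \cite[Section 5.4]{OT}.
With Lemma \ref{graphs}, this gives a natural zigzag from $\mathcal M$ to $\Omega(O_\alpha\times O'_\beta)$.
Hence $\mathcal M(Q)$ models $W(Q)$.
From now on $Q$ consists of the pairs for which all blocks of $\alpha\wedge\beta$ have fewer than $k$ points, so that $W(Q)=M$.

Let $T(\pi)\subset\Omega(S(\Pi))$ consist of the forms vanishing on $S(\{\beta\not\ge\pi\})$.
Its cohomology is $\Lambda(\pi)$, and $T(\pi)T(\pi')\subset T(\pi\vee\pi')$.
If $\rho\le\pi$ has a block of at least $k$ points, then $T(\pi)$ restricts to zero on $S(Q_\rho)$.
So restriction defines a cdga map $\bigoplus_\pi A(\pi)\otimes T(\pi)\to\mathcal M(Q)$.
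We claim that it is a quasi-isomorphism.

Fix $\pi$, and filter forms using a linear extension of $\Pi$.
The graded piece at $\beta$ of $\Omega(S(\mathcal D))$ is $\Omega_\beta:=\Omega\big(S(\{\le\beta\}),S(\{<\beta\})\big)$ if $\beta\in\mathcal D$, and is zero otherwise.
For $\beta\ge\pi$ our map is an isomorphism on graded pieces.
For $\beta\not\ge\pi$ the source is zero, and the target is $\Omega_\beta$ tensored with an iterated extension of the complexes
\[
K_\gamma:=\bigoplus_{\rho\wedge\beta=\gamma}\big(\theta_\rho\OS(\rho)\big)(\pi),\qquad\gamma\le\beta\wedge\pi<\pi.
\]
By Lemma \ref{graphs} for the empty graph on the blocks of $\gamma$, the complex $(\theta_\gamma\widetilde A)(\pi)$ is acyclic.
It is filtered by the $K_{\gamma'}$ with $\gamma'\ge\gamma$, so each $K_\gamma$ is acyclic by downward induction.
This proves the claim.

Finally, only independent supports multiply non-trivially.
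We may therefore replace $T(\pi)$ by its truncation in degrees $\le(d-2)\rk\pi$, and then map that onto $\Lambda(\pi)$.
\end{proof}

The next proposition is a cochain form of the description of homology in \cite{DT}.

\begin{prop}\label{excess}
The $\partial$-cohomology of $B_d$ is concentrated in excess $0$, and its part without marks consists of the constants.
\end{prop}

\begin{proof}
We may take $d=2$.
The part without marks is covered by Lemma \ref{graphs}.
For $E\subset[n]$, let $N(E)$ be the complex of monomials on $E$ with one mark and connected graph.
Order the $j$ marked blocks of a monomial, and list them before the other blocks.
The algebra $\OS(\rho)$ has a basis of forests in which each block is joined to at most one earlier block.
So the complex with $j$ ordered marks is a sum of products $\OS([j])\otimes N(E_1)\otimes\cdots\otimes N(E_j)\otimes\widetilde A$, where the last factor is taken on the remaining points and $\partial$ is zero on the first.
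As taking coinvariants for the orderings is exact, it suffices to treat $N(E)$.

This complex has a basis of paths, indexed by ordered partitions $P_0|\cdots|P_l$ of $E$ with $P_0$ marked, and $\partial$ merges adjacent blocks.
Filter by $|P_0|$.
The graded pieces are the cochain complexes of the permutohedra on the sets $E\setminus P_0$.
Each has one-dimensional cohomology, represented by $\phi_{P_0}\theta_{P_0}\prod_{v\notin P_0}\omega_{vP_0}$.
These elements form the cochain complex of a simplex, truncated to $|P_0|\ge k$, and this is exact except at $|P_0|=k$.
\end{proof}

Filtering by the number of marks, we read off what we need about $H:=H^*(B_d)$.
Its rank $r$ part lies in degrees congruent to $(d-1)r$ modulo $k-2$, and classes of positive degree have rank at least $t$.
The rank $t$ part $V$ has a basis of classes $x_X$, where $x_X$ is represented by $\eta_X$ plus terms without marks.
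If $X$ and $X'$ meet, then $x_Xx_{X'}=0$, as a non-zero class in its degree would need two marks inside $X\cup X'$.
The products for unordered disjoint pairs are linearly independent, because by \eqref{degree} no coboundary of that degree and rank has a term with two marks.

\section{The Obstruction to Formality}\label{obs sec}
From now on $n=kt+1$.
In this section we reduce formality to one linear equation, and we solve that equation up to an explicit remainder.

\subsection{A Criterion}
\begin{defn}
Let $U$ be the graded associative algebra with one generator $\xi_X$ of degree $2-dt$ for each atom, subject to $[\xi_X,\xi_{X'}]=0$ whenever $X\cap X'=\emptyset$.
It is also graded by word \emph{length}.
In $B_d\otimes U$, set
\[
\tau_0:=\sum_X\eta_X\xi_X,\qquad\delta_X:=[\eta_X\xi_X,-],\qquad\delta:=\sum_X\delta_X,\qquad D:=\partial+\delta.
\]
A \emph{first-order cochain} is an element $y_1+\cdots+y_t$ of degree $1$ in which $y_s$ has length $s$, rank $st$, and $s-1$ marks.
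An element is \emph{null} if it equals $\delta h$ for a first-order cochain $h$ of length $t$ with $\partial h=0$.
\end{defn}

Note that $\partial\tau_0=0$ and $\tau_0^2=0$, so $D^2=0$.
The degree count in the next proof is of the same kind as Miller's \cite{Mil}.

\begin{prop}\label{criterion}
If $\partial'\tau_0+Dy$ is null for some first-order cochain $y$, then $M$ is formal.
\end{prop}

\begin{proof}
After subtracting $h$ from $y$ we have $\partial'\tau_0+Dy=0$.
Work modulo words of length greater than $k$, and let the \emph{order} of a term be its length minus its number of marks.
Then $\tau=\tau_0+y$ satisfies the Maurer--Cartan equation $(\partial+\partial')\tau+\tau^2=0$ in orders $0$ and $1$.
Suppose that the first error term, in the lexicographic sense, has order $q\ge2$ and length $s\le k$.
It is $\partial$-closed by the Bianchi identity, and it has rank $st$ and degree $2$.
By \eqref{degree} its excess is $q(k-2)+2-s>0$, so it is $\partial$-exact by Proposition \ref{excess}.
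Correcting these terms in turn, we get a Maurer--Cartan element whose length $s$ part has rank $st$.

Homotopy transfer \cite{Kad} gives a strictly unital minimal $A_\infty$-structure $(m_s)$ on $H$ and an $A_\infty$-quasi-isomorphism $B_d\to H$, all preserving rank.
By degree, $m_s=0$ unless $s\equiv2\pmod{k-2}$.
Ranks are at most $n-1=kt$, so the only higher product that can be non-zero is $m_k$ on $V^{\otimes k}$.
Our element pushes forward to a Maurer--Cartan element $\sum\tau'_s$ of $H\otimes U$ with $\tau'_1=\sum x_X\xi_X$.
By degree, $\tau'_s=0$ for $1<s<t$.
In length $k$ we therefore get $m_k(\tau'_1,\dots,\tau'_1)=\pm[\tau'_1,\tau'_t]$.

By our description of the products $x_Xx_{X'}$, the dual $U_s^*$ of the length $s$ part of $U$ is the kernel of the bar differential
\[
V^{\otimes s}\to\bigoplus_{i+i'=s-2}V^{\otimes i}\otimes(V\cdot V)\otimes V^{\otimes i'}.
\]
Extend $\pm\tau'_t:U_t^*\to H$ to a map $g:V^{\otimes t}\to H$ preserving rank and degree conventions.
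The equation above says that $m_k$ and the Hochschild coboundary of $g$ agree on $U_k^*$.
Their difference on $V^{\otimes k}$ thus factors through the bar differential.
By defining $g$ suitably on the summands $V^{\otimes i}\otimes(V\cdot V)\otimes V^{\otimes i'}$, we can make them agree on all of $V^{\otimes k}$.
On all other inputs of positive degree both vanish by rank.
The $A_\infty$-isomorphism with components $\mathrm{id}$ and $\pm g$ kills $m_k$, and it creates no other products since it preserves rank.
So $B_d$ is formal as an associative algebra.
In characteristic zero this implies that it is formal as a cdga \cite{Sal}.
\end{proof}

\subsection{Averaged Cochains}
In this subsection we first take $d=2$, so that the $\xi_X$ are even.
For an atom $X$ and a point $a\notin X$, set $\ho_{Xa}:=\eta_X\omega_{xa}$, which does not depend on $x\in X$.
We think of this even element as a \emph{leaf} $X$ hanging from $a$, and we also let leaves hang from other atoms.
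Arnol'd's relation becomes
\begin{equation}\label{shuffle}
\ho_{Xa}\,\ho_{X'a}=\ho_{Xa}\,\ho_{X'X}+\ho_{X'a}\,\ho_{XX'}.
\end{equation}
Applying it repeatedly writes a rooted forest of atoms hanging from $a$ as the sum of the paths given by its linear extensions.

\begin{defn}
Consider the free graded-commutative algebra on even symbols $\theta_v,f_v$ and odd symbols $\omega_v$, with differential $D\omega_v=\theta_v+f_v$.
For a set $E$, let $\mathcal K(E)$ be the subcomplex spanned by the monomials $\theta_P\omega_If_J$ with $E=P\sqcup I\sqcup J$.
If $|S|=p$, the \emph{averaged cochain} of $S$ is
\[
\av(S):=\frac1{p!}\sum_{(v_1,\dots,v_p)}\sum_{l=1}^p(-1)^{l-1}f_{v_1}\cdots f_{v_{l-1}}\,\omega_{v_l}\,\theta_{v_{l+1}}\cdots\theta_{v_p}\in\mathcal K(S),
\]
where the first sum runs over all orderings of $S$.
\end{defn}

The sum $D\av(S)$ telescopes to $\theta_S-(-1)^pf_S$.
A monomial of $\av(S)$ with $l$ factors $f$ has coefficient $c^p_l=(-1)^l\,l!\,(p-1-l)!/p!$, and
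\begin{equation}\label{beta}
c^k_l-c^k_{l+1}=c^t_l.
\end{equation}

Let $Y$ be an iterated commutator of generators whose atoms have union $E$.
For $a\in P$, we realize a monomial of $\mathcal K(E)$ in $B\otimes U$ as
\[
[\theta_P\omega_If_J]_Y:=\theta_P\prod_{v\in I}\omega_{va}\prod_{v\in J}\Big(\sum_{X\cap E=\{v\}}\ho_{Xa}\ad\xi_X\Big)Y,
\]
and we let monomials with $P=\emptyset$ go to zero.
If $|P|\ge k$, let $[\,\cdot\,]^\phi_Y$ be $\phi_a$ times this element.
The operator $\delta_X$ kills such a term if $X$ meets a marked block, meets $E$ twice, or misses all the atoms in the word.
Hence $D[z]^\phi_Y=-[Dz]^\phi_Y$.

\begin{defn}
Let $X$ and $X_0$ be atoms with $X\cap X_0=\{j\}$ and union $E$.
List $X\setminus j=\{v_1,\dots,v_t\}$ and $X_0\setminus j=\{v'_1,\dots,v'_t\}$.
The atoms $F_i:=\{j,v'_1,\dots,v'_i,v_{i+1},\dots,v_t\}$ run from $F_0=X$ to $F_t=X_0$.
With $G_i:=F_{i-1}\cap F_i$ and $J_i:=E\setminus(F_{i-1}\cup F_i)$, set
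\[
\ch(X,X_0):=\sum_{i=1}^t\theta_{G_i}f_{J_i}\big(\omega_{v_i}\theta_{v'_i}-\omega_{v'_i}\theta_{v_i}\big)\in\mathcal K(E).
\]
\end{defn}

\begin{prop}\label{obstruction}
There is a first-order cochain $y$ such that
\[
\partial'\tau_0+Dy=\mathfrak o:=\pm\sum\big[\ch(X,X_0)\big]^\phi_{[\xi_X,\xi_{X_0}]},
\]
with one term for each unordered pair of atoms meeting in one point.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{first}
D\big[\av(X_0)\big]_{\xi_{X_0}}=\theta_{X_0}\xi_{X_0}+\sum_{X\cap X_0=\{j\}}\big[\theta_X\av(X_0\setminus j)\big]^\phi_{[\xi_X,\xi_{X_0}]},
\end{equation}
summed over all atoms $X$ that meet $X_0$ once.
The left side has three kinds of terms.
\begin{enumerate}
\item The factor $\omega_v$ becomes $\theta_v$ or $f_v$.
As monomials with $P=\emptyset$ were dropped, these terms sum to $\theta_{X_0}\xi_{X_0}-c^k_t\sum_i[\theta_if_{X_0\setminus i}]_{\xi_{X_0}}$.
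\item An operator $\delta_X$ attaches $X$ to the block $P$ at $j$.
This gives each monomial on the right of \eqref{first} with $l\le t-1$ leaves, with coefficient $c^k_l$.
\item The differential $\partial$ merges a leaf $X$ into $P$.
This gives each such monomial with $l\le t-2$ leaves, with coefficient $-c^k_{l+1}$.
\end{enumerate}
By \eqref{shuffle}, a product of $t$ leaves hanging from the point $i$ is the sum, over the choice of one leaf $X$, of $\eta_X\omega_{iX}$ times the other leaves hanging from $X$.
So the last sum in (1) supplies the missing case $l=t-1$ of (3), and the claim follows from \eqref{beta}.

Now sum \eqref{first} over $X_0$, and note that $\sum\theta_{X_0}\xi_{X_0}=\partial'\tau_0$.
Each unordered pair contributes the realization of $z:=\theta_X\av(X_0\setminus j)-\theta_{X_0}\av(X\setminus j)$, and
\[
Dz=(-1)^t\big(\theta_{X_0}f_{X\setminus j}-\theta_Xf_{X_0\setminus j}\big)=(-1)^tD\ch(X,X_0).
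\]
The subcomplex of $\mathcal K(E)$ with $|P|\ge k$ is exact in positive $\omega$-degree: filtering by $|P|$ leaves the Koszul differential $\omega_v\mapsto f_v$.
Thus $z-(-1)^t\ch(X,X_0)=Dz'$, where $z'$ has two factors $\omega$ and $|P|\ge k$.
The element $y=-\sum[\av(X_0)]_{\xi_{X_0}}-\sum[z']^\phi_{[\xi_X,\xi_{X_0}]}$ is the required first-order cochain.
\end{proof}

Every term in this calculation has the form $x\otimes\xi_{X_1}\cdots\xi_{X_s}$, where the $X_i$ are independent and their join is the support of $x$.
For general $d$, the elements $\lambda_X\xi_X$ are even and commute for disjoint atoms.
Substituting them for the $\xi_X$ carries such terms into $B_d\otimes U$ and commutes with $\partial$, $\partial'$, and $\delta$.
So Proposition \ref{obstruction} holds for all $d$, and we keep the name $\mathfrak o$ for the remainder.

\section{Formality}\label{formal sec}
In this section we cancel $\mathfrak o$.
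The equality $n=kt+1$ enters as follows.
The marked blocks of a first-order cochain of length $t$ leave exactly $k+1$ points, so $\delta_X$ acts non-trivially only if $X$ consists of all but one of them.

\subsection{Odd Dimensions}
\begin{thm}\label{odd}
If $d\ge3$ is odd, then $M^{(k)}_d(kt+1)$ is formal.
\end{thm}

\begin{proof}
We show that each summand of $\mathfrak o$ is null.
Fix the set $G=G_i$, a point $a\in G$, and the leaves $X_1,\dots,X_{k-2}$ of the summand.
Let $w_v\in B_d$ be $\omega_{va}$ tensored with the pullback, along the difference of the coordinates $v$ and $a$, of a fixed generator of $H^{d-2}(\R^{d-2},\R^{d-2}\setminus0)$.
It has even degree $d-1$, and $\eta_Xw_x$ does not depend on $x\in X$.
Choose points $x_l\in X_l$ and a generator $\lambda_G$ of $\Lambda(G)$, and set
\[
c:=\delta_{X_2}\cdots\delta_{X_{k-2}}\big(\phi_a\theta_G\lambda_G\,w_{x_2}\cdots w_{x_{k-2}}\,[\xi_X,\xi_{X_0}]\big)\in\widehat B_d\otimes U.
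\]
Then $\partial c=0$.
Let $Z$ be the set of $k+2$ points outside $G,X_2,\dots,X_{k-2}$.
For $S\subset Z$, the element $h(S):=\partial\big(\prod_{v\in S}w_v\big)\,c$ is a $\partial$-cocycle of $B_d\otimes U$.
For a pair $S'\subset Z$, put $o(S'):=\delta_{Z\setminus S'}\big(w_xh(S')\big)$ with $x\in Z\setminus S'$.
Our summand is a multiple of $o(Z\setminus X_1)$.

If $|S|=3$, then $h(S)$ is a first-order cochain of length $t$.
An atom containing two points of $S$ kills it, either by meeting a marked block or by closing a cycle.
Since the $w_v$ commute,
\[
\delta h(S)=\sum_{v\in S}o(S\setminus v).
\]
So modulo null elements, $o$ sums to zero over the edges of every triangle in $Z$.
Taking the four triangles in a four-element set shows that $2o(S')=2o(S'')$ for disjoint pairs.
As $|Z|\ge5$, all the $o(S')$ are equal modulo null elements, and then $3o(S')$ is null.
Now apply Propositions \ref{obstruction} and \ref{criterion}.
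\end{proof}

\subsection{A Calculus of Leaves}
From now on $d$ is even, so $B_d$ is $B$ with its degrees shifted by even numbers, and $S_n$ permutes the $\eta_X$ and the $\xi_X$ without signs.
We may average $y$ over $S_n$, and the null elements form an invariant subspace.
It therefore suffices to prove that $\zeta(\mathfrak o)=0$ for every $S_n$-invariant linear form $\zeta$ on $B\otimes U$ that vanishes on null elements.
Fix such a $\zeta$.
We encode its values by polynomials.

\begin{defn}
A \emph{frame} consists of an iterated commutator $Y$ of length $N+1$, whose atoms have union $E$; an ordered set of $N$ \emph{centers}; and a coloring of $[n]$.
We require that $[n]\setminus E$ is a single color, called $u$, and that color-preserving permutations fix $Y$.
Unless we say otherwise, each point of $E$ has its own color.
The \emph{ring of the frame} is the tensor product of $\OS$ on the centers with the polynomial ring on the variables
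\[
\ell^v_p,\qquad e_p(P),\qquad\epsilon(P'),\qquad\sigma^{vw}_p.
\]
Here $p$ is a center, $v$ and $w$ are colors, and $P$ and $P'$ are monomials in the colors of degrees $k$ and $t$.
A monomial of the ring is \emph{balanced} if:
\begin{enumerate}
\item its $\OS$ factor $T$ has degree $N-1$;
\item each color occurs as many times as it has points;
\item for each center $p$ it has exactly $k$ factors of the form $\ell_p$ or $\sigma_p$;
\item it has exactly one more factor $\sigma$ than factors $\epsilon$.
\end{enumerate}
\end{defn}

To evaluate a balanced monomial, pair each $\epsilon$ with a $\sigma$ and substitute
\begin{equation}\label{R1}
\epsilon(P)\sigma^{vw}_p=\ell^w_p\,e_p(Pv)-\ell^v_p\,e_p(Pw).
\end{equation}
Replace the remaining factor $\sigma^{vw}_p$ by $\ell^w_ps^v_p-\ell^v_ps^w_p$, where $s^v_p$ is a new symbol.
In each resulting term, assign distinct points of the right colors to all occurrences of colors.
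The factors $\ell_p$ then give an atom $F^p$ for each center $p$, each factor $e_{p_l}$ gives an atom $X_l$, and $s_{p_0}$ gives a point $i$.
The value of the term is
\[
\zeta\Big(\prod_p\eta_{F^p}\cdot T\cdot\prod_l\ho_{X_lF^{p_l}}\cdot\omega_{iF^{p_0}}\otimes\prod_l\ad\xi_{X_l}\,(Y)\Big),
\]
where $T$ is read as a tree on the atoms $F^p$.
This does not depend on the assignment of points, because $\zeta$ is invariant.
We write $\langle\,\cdot\,\rangle$ for the total value, extended linearly.
We abbreviate
\[
\kappa^v_p:=e_p(u^tv),\qquad\epsilon_0:=\epsilon(u^t),\qquad\ell^F_p:=\prod_{v\in F}\ell^v_p,\qquad\kappa^J_p:=\prod_{v\in J}\kappa^v_p.
\]

\begin{exam}\label{chain exam}
Take $Y=[\xi_X,\xi_{X_0}]$ and a single center $q$.
Then
\[
\zeta\big([\ch(X,X_0)]^\phi_Y\big)=C\sum_{i=1}^t\big\langle\ell_q^{G_i}\kappa_q^{J_i}\sigma_q^{v_iv'_i}\big\rangle,
\]
where $C$ is the number of ways to distribute the points outside $E$ among the leaves.
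\end{exam}

\begin{lem}\label{relations}
The value $\langle\,\cdot\,\rangle$ does not depend on the pairing, so it respects \eqref{R1}.
It also vanishes on all balanced multiples of the following elements.
\begin{enumerate}
\item[(a)] The variable $e_p(u^k)$.
\item[(b)] The element $T_1d_1\sigma_2\sigma_3+T_2d_2\sigma_3\sigma_1+T_3d_3\sigma_1\sigma_2$.
Here $1,2,3$ are distinct centers, $w_1,w_2,w_3$ are colors, $P$ has degree $t-1$, and
\begin{gather*}
\sigma_i=\sigma_i^{uw_i},\qquad d_i=\epsilon(Pu)\ell_i^{w_i}-\epsilon(Pw_i)\ell_i^u,\\
T_1=\omega_{31}\omega_{12},\qquad T_2=\omega_{12}\omega_{23},\qquad T_3=\omega_{23}\omega_{31}.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Say that we \emph{attach a point by $\sigma_p^{vw}$} when we take the difference of two terms: one with $w\in F^p$ and the factor $\omega_{vF^p}$, and one with $v\in F^p$ and the factor $\omega_{wF^p}$.
Applying $\partial$ to this edge gives the same marked block in both terms, so the two cancel.
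All other edges below join marked blocks, so the cochains $h$ that we now construct are $\partial$-closed.

Given a balanced monomial, choose a pair $\epsilon(P)\sigma_p$, and let $\sigma'_{p'}$ be the unpaired factor.
Form $h$ by realizing everything else as above, attaching one point by $\sigma_p$ and another by $\sigma'_{p'}$, and leaving the $t$ points of $P$ isolated.
This is a first-order cochain of length $t$.
An atom containing both attached points closes a cycle, so only two atoms contribute to each term of $\delta h$.
As $\omega$ and $\eta$ are odd, $\delta h$ is, up to sign, the difference between the two ways of distributing $\sigma_p$ and $\sigma'_{p'}$.
Such exchanges generate all changes of pairing.

For (a), an atom of color $u$ is disjoint from $E$ and from the other leaves, so its $\ad\xi$ kills the word.

For (b), we may assume that the $\OS$ part of the cofactor is a forest with three components, containing $1$, $2$, and $3$ respectively; otherwise all three terms vanish.
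Form $h$ from the cofactor and the edge $\omega_{12}$ by attaching three points by $\sigma_1,\sigma_2,\sigma_3$ and leaving the $t-1$ points of $P$ isolated.
Again $h$ is a first-order cochain of length $t$.
A contributing atom $X$ must omit the point attached to $1$ or the point attached to $2$.
So the relevant factors of $\delta h$ are
\[
\omega_{12}\,\omega_{X1}\,\omega_{i2}\,\omega_{X3}\qquad\text{and}\qquad\omega_{12}\,\omega_{i1}\,\omega_{X2}\,\omega_{X3},
\]
where $i$ is the omitted point.
Substitute $\omega_{Xp}\omega_{X3}=\omega_{p3}(\omega_{X3}-\omega_{Xp})$.
When $X$ ceases to be joined to a center $p$, the difference of labels in $\sigma_p$ remains, and it combines with $P$ to give $d_p$.
Hence $\zeta(\delta h)$ is, up to sign, the value of the cofactor times
\[
-\omega_{12}\omega_{13}(d_1\sigma_3-d_3\sigma_1)\sigma_2+\omega_{12}\omega_{23}(d_2\sigma_3-d_3\sigma_2)\sigma_1.
\]
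By Arnol'd's relation this is the element in (b).
\end{proof}

The next lemma is where averaging enters.
For a rooted forest, the \emph{hook} of a vertex is the number of its descendants, itself included.

\begin{lem}\label{hooks}
Suppose that $s$ disjoint atoms hang from a block as a rooted forest, in a term on which $\zeta$ is evaluated.
Suppose also that every permutation of these atoms is induced by a relabeling that fixes the word and the other factors.
Then the value equals the value obtained when all $s$ atoms hang directly from the block, divided by the product of the hooks.
\end{lem}

\begin{proof}
By \eqref{shuffle} the forest is the sum of its linear extensions, and $\zeta$ has the same value on all of them.
Their number is $s!$ divided by the product of the hooks.
\end{proof}

\subsection{Division by $\epsilon_0$}
We show that seven leaves at one center are enough to extract a factor $\epsilon_0$.

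\begin{defn}
A \emph{packet} in a frame is a triple $\mathsf P=(q,w,L)$, where $q$ is a center, $w\in E$, and $L\subset E\setminus w$ is a set of seven points all of whose permutations fix $Y$.
Its monomial is $g_{\mathsf P}:=\ell^w_q\kappa^L_q$.
To \emph{enlarge} the frame at $\mathsf P$, choose disjoint atoms $X'$ and $X''$, each consisting of one point of $L$ and $t$ points of color $u$.
Replace $Y$ by $\ad\xi_{X'}\ad\xi_{X''}(Y)$, add two centers, and give the other five points of $L$ a common color $b$.
\end{defn}

\begin{lem}\label{division}
There is an element $R_{\mathsf P}$ in the ring of the enlarged frame, built only from the packet, the new atoms and centers, and the color $u$, such that
\[
\langle f\,g_{\mathsf P}\rangle=\langle f\,\epsilon_0R_{\mathsf P}\rangle
\]
whenever $fg_{\mathsf P}$ is balanced.
\end{lem}

\begin{proof}
Call the centers $q=1$, $2$, and $3$, the last two being new.
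Choose $w_2\in X'$ and $w_3\in X''$, and put $w_1=w$.
Write $\kappa_i=\kappa_i^b$, $\ell_i=\ell_i^{w_i}$, and $\epsilon_1=\epsilon(u^{t-1}b)$.
Define $\sigma_i$ and $d_i$ as in Lemma \ref{relations}(b), with $P=u^{t-2}b$.
We compute modulo \eqref{R1}, the $e_i(u^k)$, and $\epsilon_0$.
Two cases of \eqref{R1} read
\[
\epsilon_0\sigma_i^{bu}=\ell_i^u\kappa_i-\ell_i^be_i(u^k),\qquad\epsilon_1\sigma_i=\ell_i\kappa_i-\ell_i^ue_i(u^{t-1}bw_i).
\]
The first gives $\ell_i^u\kappa_i\equiv0$.
Therefore $\kappa_i\epsilon_1\sigma_i\equiv\ell_i\kappa_i^2$ and $\kappa_id_i\equiv\epsilon_1\ell_i\kappa_i$.
Multiply the element of Lemma \ref{relations}(b) by $\epsilon_1\kappa_1\kappa_2\kappa_3\,\ell_2^{X'\setminus w_2}\ell_3^{X''\setminus w_3}$.
The result is congruent to
\[
\Gamma:=\ell_1^w\,\ell_2^{X'}\ell_3^{X''}\,\kappa_1\kappa_2\kappa_3\,\big(T_1\kappa_2\kappa_3+T_2\kappa_3\kappa_1+T_3\kappa_1\kappa_2\big).
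\]
All of these identities are homogeneous for the degrees in the definition of balanced.
By Lemma \ref{relations}, there is an element $R$ such that $\langle f\Gamma\rangle=\langle f\epsilon_0R\rangle$ for every $f$.

In $f\Gamma$, the atoms at the new centers are $X'$ and $X''$, which are exactly the letters added to $Y$.
They are disjoint from all the leaves, so they enter the word just as leaves do.
Together with the five leaves $\kappa_i$, they form a forest of seven atoms hanging from $F^q$, each consisting of one point of $L$ and $t$ points outside $E$.
So Lemma \ref{hooks} applies.
We have
\begin{gather*}
\eta_{X'}\eta_{X''}T_1=\ho_{X'F^q}\ho_{X''F^q},\\
\eta_{X'}\eta_{X''}T_2=-\ho_{X'F^q}\ho_{X''X'},\qquad\eta_{X'}\eta_{X''}T_3=-\ho_{X''F^q}\ho_{X'X''}.
\end{gather*}
The products of hooks in the three terms of $\Gamma$ are $3\cdot3$, $5\cdot3$, and $5\cdot3$.
Hence
\[
\langle f\Gamma\rangle=\Big(\frac19-\frac2{15}\Big)\langle fg_{\mathsf P}\rangle=-\frac1{45}\langle fg_{\mathsf P}\rangle,
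\]
and we take $R_{\mathsf P}=-45R$.
\end{proof}

If $m=fg_{\mathsf P}$ and $fR_{\mathsf P}$ is balanced, we define
\[
\langle m/\epsilon_0\rangle_{\mathsf P}:=\langle fR_{\mathsf P}\rangle.
\]
Suppose that $m=fg_{\mathsf P}g_{\mathsf P'}$ for two packets with no point in common.
The two enlargements commute, so applying Lemma \ref{division} twice gives
\begin{equation}\label{switch}
\langle m/\epsilon_0\rangle_{\mathsf P}=\langle f\epsilon_0R_{\mathsf P}R_{\mathsf P'}\rangle=\langle m/\epsilon_0\rangle_{\mathsf P'}.
\end{equation}

For the rest of the paper assume $k\ge16$.
Take atoms with $X\cap X_0=\{j\}$, the frame of Example \ref{chain exam}, and a packet $\mathsf P=(q,w,L)$ with $w\in X\setminus j$ and $L\subset X_0\setminus j$.
By invariance, the number
\[
\nu:=\big\langle\ell_q^X\kappa_q^{X_0\setminus j}/\epsilon_0\big\rangle_{\mathsf P}
\]
does not depend on these choices.

\begin{prop}\label{nu}
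We have $\nu=0$.
\end{prop}

\begin{proof}
Let $X$ and $X_1$ be disjoint atoms meeting $X_0$ in the single points $j$ and $j_1$.
Since $k-2\ge14$, we can split $X_0\setminus\{j,j_1\}$ into sets $S$ and $S_1$ with at least seven points each.
Take the frame with $Y=\ad\xi_{X_1}\ad\xi_X(\xi_{X_0})$ and centers $q,p$, in this order, and let
\[
m:=\omega_{pq}\,\ell_q^X\,\ell_p^{X_1}\,\kappa_q^S\,\kappa_p^{S_1}.
\]
Choose a packet $\mathsf P$ at $q$ from $X\setminus j$ and $S$, and a packet $\mathsf P'$ at $p$ from $X_1\setminus j_1$ and $S_1$.

In $\langle m/\epsilon_0\rangle_{\mathsf P}$, the atom $X_1$ hangs from $F^q$ and carries $|S_1|$ leaves.
These $|S_1|+1$ atoms each consist of a point of $X_0$ and $t$ points that occur nowhere else.
By Lemma \ref{hooks},
\[
\langle m/\epsilon_0\rangle_{\mathsf P}=\frac{\nu}{|S_1|+1}.
\]
The word $Y$ is symmetric in $X$ and $X_1$, while $\eta_{F^q}\eta_{F^p}=-\eta_{F^p}\eta_{F^q}$.
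So the same argument with the two centers exchanged gives
\[
\langle m/\epsilon_0\rangle_{\mathsf P'}=-\frac{\nu}{|S|+1}.
\]
These are equal by \eqref{switch}, so $\nu=0$.
\end{proof}

\begin{thm}\label{even}
If $d$ is even and $k\ge16$, then $M^{(k)}_d(kt+1)$ is formal.
\end{thm}

\begin{proof}
We use the frame of Example \ref{chain exam}, and put $m_i:=\ell_q^{F_i}\kappa_q^{E\setminus F_i}$.
Consider the packets
\[
\mathsf P:=\big(q,v_t,\{v'_{t-6},\dots,v'_t\}\big)\qquad\text{and}\qquad\mathsf P':=\big(q,v'_1,\{v_1,\dots,v_7\}\big).
\]
Since $t\ge15$, the monomial $\ell_q^{G_i}\kappa_q^{J_i}$ is divisible by $g_{\mathsf P}$ for $i\le7$ and by $g_{\mathsf P'}$ for $i\ge8$.
By \eqref{R1} we have $\epsilon_0\sigma_q^{v_iv'_i}=\ell_q^{v'_i}\kappa_q^{v_i}-\ell_q^{v_i}\kappa_q^{v'_i}$.
Lemma \ref{division} therefore gives
\[
\big\langle\ell_q^{G_i}\kappa_q^{J_i}\sigma_q^{v_iv'_i}\big\rangle=\langle m_i/\epsilon_0\rangle-\langle m_{i-1}/\epsilon_0\rangle,
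\]
where both quotients are taken at $\mathsf P$ if $i\le7$ and at $\mathsf P'$ if $i\ge8$.
The monomial $m_7$ is divisible by $g_{\mathsf P}g_{\mathsf P'}$, so its two quotients agree by \eqref{switch}.
The sum over $i$ telescopes to
\[
\langle m_t/\epsilon_0\rangle_{\mathsf P'}-\langle m_0/\epsilon_0\rangle_{\mathsf P}=-\nu-\nu,
\]
the first sign coming from $[\xi_X,\xi_{X_0}]=-[\xi_{X_0},\xi_X]$.
This is zero by Proposition \ref{nu}, so $\zeta(\mathfrak o)=0$.
As $\zeta$ was arbitrary, the average of $\mathfrak o$ over $S_n$ is null, and Proposition \ref{criterion} applies.
\end{proof}

Theorems \ref{odd} and \ref{even} are Theorems \ref{odd intro} and \ref{even intro}.
Every rational Massey product that is defined on a formal space contains zero, so the case $d=2$ of Theorem \ref{even} disproves Conjecture \ref{miller}.

\end{document}
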